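\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[A Short Enumeration of 321,Hexagon--Avoiding Permutations]
{A Short Enumeration of 321,Hexagon--Avoiding Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Stankova and West showed that the numbers of {\it 321,hexagon--avoiding}
({\it 321--hex}) permutations obey a 7--term linear recurrence. This paper
gives a short proof directly from the forbidden patterns. Under the standard
encoding of 321--avoiding permutations by Motzkin paths, the four octagonal
patterns become four words, each of at most two steps, which may not start at
height 3. The recurrence is then read off from a finite continued fraction.
The same argument enumerates the $2k$--gonal analogues for all $k\geq 3$, and
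keeps track of inversions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the permutations to be counted and review the known ways of
counting them. We then state the result and outline its proof.

\subsection{Pattern--avoidance.}
Write $w\in S_n$ as $[w_1,\ldots,w_n]$. An {\it occurrence} of a pattern
$p\in S_k$ in $w$ is a subsequence of $k$ entries in the same relative order
as $p$. If there is none, $w$ {\it avoids} $p$.

\begin{defn}
Let $\mathcal P$ consist of the four {\it octagonal} patterns
\[P_1=[46718235],\quad P_2=[46781235],\quad P_3=[56718234],\quad
P_4=[56781234].\]
A permutation is {\it 321--hex} if it avoids $[321]$ and every member of
$\mathcal P$. We let $\alpha_n$ be the number of 321--hex permutations in
$S_n$, with $\alpha_0=1$.
\end{defn}

These permutations come from the work of Billey and Warrington \cite{BW} on
Kazhdan--Lusztig polynomials and small resolutions of Schubert varieties. The
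hexagon in their name is a configuration forbidden in the heap of a reduced
expression.

\subsection{Earlier enumerations.}
Stankova and West \cite{SW} found the recurrence for $\alpha_n$ by means of a
generating tree with four--parameter labels. Their proof relates five
sequences through a case analysis of deletable entries, and then eliminates
the history from a recurrence with cubic coefficients. Mansour and Stankova
\cite{MS} extended the result to patterns of length $2k$. Vatter \cite{Va}
obtained another proof from a computer--generated enumeration scheme.

The closest earlier work is that of Denoncourt and Jones \cite{DJ}. They rely
on the equivalence between avoiding $\mathcal P$ and avoiding the hexagonal
heap \cite{BW,Jo}, and recover the recurrence through an operation on heaps
called {\it diamond reduction}. The idea that the octagonal patterns can be
detected locally thus goes back to \cite{BW}, and its use for counting to
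\cite{DJ}. The simplification offered here is Lemma~\ref{octagonal}, which
goes from the patterns to a two--step condition on a path by writing down four
inequalities. No heaps, reduced expressions or translation theorems are
needed, and the count that remains takes four equations.

\subsection{Enumeration of 321--hex permutations.}

\begin{thm}[Stankova--West]\label{main}
We have
\[\sum_{n\geq0}\alpha_nx^n=
\frac{1-5x+7x^2-5x^3+x^4+3x^5}{1-6x+11x^2-9x^3+4x^4+4x^5-x^6}.\]
Hence $\alpha_0,\ldots,\alpha_5$ are $1,1,2,5,14,42$, and for all $n\geq 6$
\[\alpha_n=6\alpha_{n-1}-11\alpha_{n-2}+9\alpha_{n-3}-4\alpha_{n-4}
-4\alpha_{n-5}+\alpha_{n-6}.\]
\end{thm}

\begin{cor}\label{explicit}
The polynomial $\chi(z)=z^6-6z^5+11z^4-9z^3+4z^2+4z-1$ has four distinct real
roots $R_1<R_2<R_3<R_4$ and two non--real roots $R_5=\overline{R_6}$. For all
$n\geq0$,
\[\alpha_n=\sum_{i=1}^6c_iR_i^n,\qquad\text{where}\quad
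c_i=\frac{R_i^5-5R_i^4+7R_i^3-5R_i^2+R_i+3}{\chi'(R_i)}.\]
\end{cor}

The proof has three steps. Section~\ref{paths} encodes a 321--avoiding
permutation by a path and locates its inversions there.
Section~\ref{conditions} translates the octagonal patterns, and
Section~\ref{results} counts the paths that remain. Extensions are collected
in Section~\ref{extensions}.

The encoding is the classical one of Foata and Zeilberger \cite{FZ},
restricted to 321--avoiding permutations; see \cite{El,CEKS}. Our
Lemma~\ref{inversions} is a form of the known correspondence between
inversions and cells of a skew shape \cite{BJS,CEKS}. We prove both, so that
the paper depends on no outside result.

\section{The Motzkin path}\label{paths}

\subsection{Upper and lower entries.}
Call an entry $w_t$ of $w\in S_n$ {\it upper} if $w_t>t$, and {\it lower}
otherwise. For $0\leq t\leq n$ put
\begin{align*}
X_t&=\#\{\text{upper entries in positions }\leq t\},\\
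Y_t&=\#\{\text{upper entries with values }\leq t\},
\end{align*}
and call $h_t=X_t-Y_t$ the {\it height} at time $t$. The {\it word} of $w$
lists the $n$ increments $(X_t-X_{t-1},\,Y_t-Y_{t-1})$, named as follows:
\[U=(1,0),\qquad D=(0,1),\qquad A=(1,1),\qquad B=(0,0).\]
Thus $U$ is an up step, $D$ is a down step, and $A,B$ are level steps.

\begin{defn}
A {\it path} is a word in $U,D,A,B$ that starts and ends at height $0$, never
goes below it, and has no step $A$ at height $0$.
\end{defn}

\begin{lem}\label{encoding}
{\rm(a)} A permutation avoids $[321]$ if and only if its upper entries
increase and its lower entries increase. In that case every inversion has an
upper entry on the left and a lower entry on the right.

{\rm(b)} Taking words is a bijection from the 321--avoiding permutations in
$S_n$ to the paths of length $n$.
\end{lem}

\noindent{\sc Proof:} (a) A union of two increasing subsequences avoids
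$[321]$. Conversely, let $w$ avoid $[321]$, and let $s<t$ and $w_s>w_t$. If
$w_t>t$, then some value $\leq t$ lies to the right of $w_t$ and completes a
$[321]$. If $w_s\leq s$, then the value $w_t<s$ is missing from the first $s$
positions, so some value $>s$ lies to the left of $w_s$ and completes a
$[321]$. Hence $w_s$ is upper and $w_t$ is lower, which proves both claims.

(b) A word of length $n$ amounts to a pair of sets $I,J\subseteq[n]$, namely
the times at which $X$ and $Y$ increase. It is a path exactly when $X_n=Y_n$
and $Y_t\leq X_{t-1}$ for all $t\geq 1$. Equivalently, $|I|=|J|$ and, for each
$r$, the $r$th smallest element of $J$ exceeds the $r$th smallest element
of $I$.

By (a), the positions $I$ and values $J$ of the upper entries of a
321--avoiding $w$ form such a pair, and they determine $w$. Conversely, given
such a pair, put the values $J$ in the positions $I$ in increasing order, and
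fill the other positions with the other values in increasing order. The result
avoids $[321]$, and its entries in positions $I$ are upper. If $t$ is the
$r$th position outside $I$, then there are $t-Y_t\geq t-X_t=r$ values $\leq t$
outside $J$, so the entry in position $t$ is lower. Thus we recover the given
pair. \qed

\subsection{Locating inversions.}
From now on $w$ avoids $[321]$. Let $u_1<u_2<\cdots$ be its upper entries and
$v_1<v_2<\cdots$ its lower entries. We write $a\prec b$ when the entry $a$
stands to the left of the entry $b$.

\begin{lem}\label{inversions}
For any entries $u_i$ and $v_j$, and $t=i+j-1$,
\[u_i\prec v_j\iff X_t\geq i,\qquad\qquad u_i>v_j\iff Y_t<i.\]
\end{lem}

\noindent{\sc Proof:} The first $t$ positions hold $u_1,\ldots,u_{X_t}$ and
$v_1,\ldots,v_{t-X_t}$. This list includes $u_i$ but not $v_j$ if $X_t\geq i$,
and $v_j$ but not $u_i$ otherwise. For the second claim, argue in the same way
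with the $t$ smallest values. \qed

\section{Octagonal conditions}\label{conditions}

The words of $P_1,P_2,P_3,P_4$ are, respectively,
\[UUU\,\underline{DU}\,DDD,\quad UUU\,\underline{AB}\,DDD,\quad
UUU\,\underline{BA}\,DDD,\quad UUU\,\underline{U}D\,DDD.\]
The underlined steps turn out to be the only obstructions.

\begin{lem}\label{octagonal}
A 321--avoiding permutation contains a pattern from $\mathcal P$ if and only
if its path has one of the words
\[U,\qquad DU,\qquad AB,\qquad BA\]
as a block of consecutive steps starting at height $3$.
\end{lem}

\noindent{\sc Proof:} An occurrence of a pattern from $\mathcal P$ is the same
as a pair of increasing subsequences $a_1a_2a_3a_4$ and $b_1b_2b_3b_4$ with
\begin{equation}\label{entries}
a_3\prec b_1,\qquad a_1>b_3,\qquad a_4\prec b_2,\qquad a_2>b_4.
\end{equation}
Indeed, (\ref{entries}) says that these entries are ordered as
\[a_1a_2a_3\,\{a_4,b_1\}\,b_2b_3b_4\ \text{ by position},\qquad
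b_1b_2b_3\,\{a_1,b_4\}\,a_2a_3a_4\ \text{ by value},\]
and the four ways to order the two pairs in braces give $P_1,\ldots,P_4$.

\smallskip
\noindent{\bf Step 1: from patterns to inequalities.}
In an occurrence, each $a_r$ forms an inversion with $b_2$, and each $b_r$
with $a_2$. By Lemma~\ref{encoding}(a), the $a_r$ are upper and the $b_r$ are
lower. Write $a_2=u_{i+2}$ and $b_2=v_{j+2}$, where $i,j\geq0$, and replace
each $a_r$ by $u_{i+r}$ and each $b_r$ by $v_{j+r}$. This can only move
$a_1,b_1$ up and to the right, and $a_3,a_4,b_3,b_4$ down and to the left, so
(\ref{entries}) still holds. For these consecutive entries and $t=i+j+3$,
Lemma~\ref{inversions} says that (\ref{entries}) is equivalent to
\begin{equation}\label{counts}
X_t\geq i+3,\qquad Y_t\leq i,\qquad X_{t+2}\geq i+4,\qquad Y_{t+2}\leq i+1.
\end{equation}
Conversely, suppose that $i\geq0$ and $0\leq t\leq n-2$ satisfy
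(\ref{counts}), and put $j=t-i-3$. Then $j\geq0$, as $t\geq X_t$. The entries
$u_{i+4}$ and $v_{j+4}$ exist, as $X_{t+2}\geq i+4$ and $t+2-Y_{t+2}\geq j+4$.
So Lemma~\ref{inversions} yields (\ref{entries}). Thus $w$ contains a pattern
from $\mathcal P$ exactly when (\ref{counts}) has a solution.

\smallskip
\noindent{\bf Step 2: from inequalities to steps.}
Suppose that one of the four words starts at time $t$, with $h_t=3$. The path
must return to height $0$, so $t+2\leq n$. In each case, at least one of the
next two steps raises $X$, and at least one leaves $Y$ unchanged. Hence
(\ref{counts}) holds with $i=Y_t$.

Conversely, suppose that (\ref{counts}) holds. If the path ever exceeds height
$3$, it has a step $U$ starting at height $3$. Otherwise $h_t,h_{t+2}\leq3$,
which forces equality throughout (\ref{counts}). Then $h_t=3$, and the next
two steps have sum $(1,1)$. So they are $UD$, $DU$, $AB$ or $BA$. \qed

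\section{Enumeration of 321--hex permutations}\label{results}

\noindent{\sc Proof} (Theorem~\ref{main}): By Lemmas~\ref{encoding}
and~\ref{octagonal}, $\alpha_n$ counts the paths of length $n$ that stay at
height $\leq 3$ and have no $DU$, $AB$ or $BA$ starting at height $3$. For
$0\leq r\leq3$, let $F_r(x)$ count by length the words, possibly empty, that
go from height $r$ to height $r$ without going below it and obey these rules
(with no $A$ at height $0$). Thus $F_0=\sum\alpha_nx^n$.

As usual \cite{Fl}, such a word splits uniquely into level steps at height $r$
and {\it arches} $UWD$, where $W$ is counted by $F_{r+1}$.
\begin{itemize}
\item At height $3$ there are no arches, and the word is a power of $A$ or a
power of $B$.
\item At height $2$ the ban on $DU$ says that no two arches are adjacent. So
the word is an optional arch, followed either by nothing, or by a level step
and another such word.
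\item At heights $1$ and $0$ the pieces follow one another freely. There are
two kinds of level step at height $1$, and one at height $0$.
\end{itemize}
Therefore
\begin{equation}\label{system}
\begin{aligned}
F_3&=\frac{1+x}{1-x},& F_2&=(1+x^2F_3)(1+2xF_2),\\
F_1&=\frac1{1-2x-x^2F_2},\qquad& F_0&=\frac1{1-x-x^2F_1}.
\end{aligned}
\end{equation}
Solving in turn gives $1+x^2F_3=Q_1/(1-x)$, $F_2=Q_1/Q_2$, $F_1=Q_2/Q_3$ and
$F_0=Q_3/\Delta$, where
\[\left|\begin{array}{lll}
Q_1&=1-x+x^2+x^3,&\\
Q_2&=1-x-2xQ_1&=1-3x+2x^2-2x^3-2x^4,\\
Q_3&=(1-2x)Q_2-x^2Q_1&=1-5x+7x^2-5x^3+x^4+3x^5,\\
\Delta&=(1-x)Q_3-x^2Q_2&=1-6x+11x^2-9x^3+4x^4+4x^5-x^6.
\end{array}\right.\]
Comparing coefficients of $x^n$ in $\Delta F_0=Q_3$ gives the initial values
for $n\leq5$ and the recurrence for $n\geq6$. \qed

\medskip
\noindent{\sc Proof} (Corollary~\ref{explicit}): The signs of $\chi$ at
$-1,\,0,\,1.9,\,2,\,3.4,\,4$ are $+,-,+,-,-,+$. So $\chi$ has four distinct
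real roots, one of them greater than $1.9$ and another greater than $3.4$. The
squares of all six roots sum to $6^2-2\cdot11=14<1.9^2+3.4^2$, so the other
two roots are not real. All roots are therefore simple, and partial fractions
give
\[\sum_{n\geq0}\alpha_nz^{-n-1}=\frac{z^5Q_3(1/z)}{\chi(z)}
=\sum_{i=1}^6\frac{c_i}{z-R_i}.\]
Now compare coefficients of $z^{-n-1}$. \qed

\smallskip
Numerically, the dominant root is $R_4\approx3.43526$, with
$c_4\approx0.0703$. (The decimal coefficients printed in the arXiv version of
\cite{SW} are our $c_iR_i$, and should be used with the exponent $n-1$.)

\section{Extensions and Further Discussion}\label{extensions}

\subsection{The $2k\times2k$ case.}
For $k\geq3$, let $\mathcal P^{2k}$ be the set of four patterns made of
increasing subsequences $a_1\cdots a_k$ and $b_1\cdots b_k$ with
\[a_{k-1}\prec b_1,\qquad a_1>b_{k-1},\qquad a_k\prec b_2,\qquad a_2>b_k.\]
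These are the patterns studied in \cite{MS}, and $\mathcal P^8=\mathcal P$.
Keep $Q_1,Q_2$ as above, and put $Q_{m+1}=(1-2x)Q_m-x^2Q_{m-1}$ for $m\geq2$.
Up to rescaling this is the Chebyshev recursion, which accounts for the form
of the answer in \cite{MS}.

\begin{thm}[cf.\ Mansour--Stankova]\label{general}
For $k\geq3$, the permutations avoiding $[321]$ and $\mathcal P^{2k}$ have the
generating function
\[\frac{Q_{k-1}}{(1-x)Q_{k-1}-x^2Q_{k-2}}.\]
\end{thm}

\noindent{\sc Proof:} Repeat the proof of Lemma~\ref{octagonal} with
$t=i+j+k-1$. Since $k-1\geq2$, passing to consecutive entries again moves
$a_{k-1},a_k,b_{k-1},b_k$ weakly down and to the left. In (\ref{counts}) the
bounds $i+3$ and $i+4$ become $i+k-1$ and $i+k$, so the same four words are
now forbidden to start at height $k-1$. As in Section~\ref{results},
$F_{k-1}=(1+x)/(1-x)$ and $F_{k-2}=Q_1/Q_2$. The relation
$F_r=1/(1-2x-x^2F_{r+1})$ for $1\leq r\leq k-3$ then gives
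$F_1=Q_{k-2}/Q_{k-1}$, and finally $F_0=1/(1-x-x^2F_1)$. \qed

\smallskip
For $k=3$ the denominator is $1-4x+4x^2-3x^3-x^4+x^5$, which gives the
recurrence for the $6\times6$ case of \cite{SW}.

\subsection{Further Discussion.}
The path also records the number of inversions. By Lemmas~\ref{encoding}
and~\ref{inversions}, inversions correspond to the pairs $(t,i)$ with
$Y_t<i\leq X_t$; the partner $v_{t+1-i}$ of $u_i$ exists because
$1\leq t+1-i\leq t-Y_t$. Hence $w$ has $\sum_th_t$ inversions, as is well
known. If each step that ends at height $h$ is given the weight $xq^h$, then
(\ref{system}) becomes
\begin{align*}
F_3&=\frac{1+q^3x}{1-q^3x},& F_2&=(1+q^5x^2F_3)(1+2q^2xF_2),\\
F_1&=\frac1{1-2qx-q^3x^2F_2},& F_0&=\frac1{1-x-qx^2F_1}.
\end{align*}
The resulting rational function $F_0(x,q)$ counts the 321--hex permutations by
size and by inversions, that is, by the dimension of their Schubert varieties.

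\begin{thebibliography}{99}

\bibitem{BJS} S. Billey, W. Jockusch and R. Stanley, Some combinatorial
properties of Schubert polynomials, J. Algebraic Combin. 2 (1993), 345--374.

\bibitem{BW} S. Billey and G. Warrington, Kazhdan--Lusztig polynomials for
321--hexagon--avoiding permutations, J. Algebraic Combin. 13 (2001), 111--136.

\bibitem{CEKS} S.-E. Cheng, S. Elizalde, A. Kasraoui and B. Sagan, Inversion
polynomials for 321--avoiding permutations, Discrete Math. 313 (2013);
arXiv:1112.6014.

\bibitem{DJ} H. Denoncourt and B. Jones, The enumeration of maximally
clustered permutations, Ann. Comb. 14 (2010); arXiv:0704.3469.

\bibitem{El} S. Elizalde, Continued fractions for permutation statistics,
Discrete Math. Theor. Comput. Sci. 19 (2018), no.~2.

\bibitem{Fl} P. Flajolet, Combinatorial aspects of continued fractions,
Discrete Math. 32 (1980), 125--161.

\bibitem{FZ} D. Foata and D. Zeilberger, Denert's permutation statistic is
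indeed Euler--Mahonian, Stud. Appl. Math. 83 (1990), 31--59.

\bibitem{Jo} B. Jones, Kazhdan--Lusztig polynomials for maximally--clustered
hexagon--avoiding permutations, J. Algebra 322 (2009); arXiv:0704.3067.

\bibitem{MS} T. Mansour and Z. Stankova, 321--polygon--avoiding permutations
and Chebyshev polynomials, Electron. J. Combin. 9(2) (2003), \#R5.

\bibitem{SW} Z. Stankova and J. West, Explicit enumeration of
321,hexagon--avoiding permutations, Discrete Math. 280 (2004), 165--189;
arXiv:math/0106073.

\bibitem{Va} V. Vatter, Enumeration schemes for restricted permutations,
Combin. Probab. Comput. 17 (2008), 137--159.

\end{thebibliography}
\end{document}
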